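\documentclass[11pt,a4paper]{article}

\usepackage[hmargin=24mm,vmargin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\title{Infinite Singer Groups of Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a countably infinite group acts regularly on the points
of some projective plane if and only if it contains no involution.
This removes both additional hypotheses from a theorem of Hughes (1955).
The same criterion holds for groups of any infinite cardinality $\kappa$
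that are not covered by fewer than $\kappa$ translates of sets of square
roots. In particular, it holds for all infinite periodic groups and all
infinite locally nilpotent groups. For arbitrary groups it cannot be
proved: it is consistent with ZFC that a torsion-free locally soluble
group of cardinality $\aleph_1$ has no such action.
The proofs use Kabenyuk's lemma on quadratic coverings, an analysis of
conjugacy classes in uncountable groups, and forcing with finitely
generated soluble groups.
\end{abstract}

\section*{Introduction}

A group acting regularly on the points of a projective plane is called
a Singer group, after the theorem of Singer~\cite{Singer} that every
finite Desarguesian plane admits a cyclic group of this kind.
Such actions are constructed from difference sets~\cite{Hall,Bruck},
and they also occur in the work of Connes and Consani~\cite{CC} on
hyperfields. A collineation of order two always fixes a point, so a
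Singer group contains no involution. The basic question about infinite
Singer groups is whether there is any other restriction.

Hall~\cite{Hall} showed that the infinite cyclic group is a Singer group.
Hughes~\cite{Hughes} proved that a countably infinite group without
involutions is a Singer group under two further assumptions:
\begin{itemize}
\item[(H1)] every noncentral element has infinitely many conjugates;
\item[(H2)] every element has only finitely many square roots.
\end{itemize}
Thas~\cite{Thas} extended this result to groups of arbitrary infinite
cardinality $\kappa$, requiring $\kappa$ conjugates in (H1) and fewer than
$\kappa$ square roots in (H2). He also showed that an infinite abelian
group is a Singer group exactly when it has no involution.
These results leave the nonabelian case open, even for countable groups.
For instance, they do not apply to the fundamental group of the Klein bottle.

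We determine the countably infinite Singer groups: they are precisely
the countably infinite groups without involutions
(Theorem~\ref{thm:countable}). For uncountable groups we dispense with
all assumptions on conjugacy classes and need only a covering
condition~(Q) on square roots (Theorem~\ref{thm:general}).
Finally, we show that the criterion consistently fails in cardinality
$\aleph_1$ (Theorem~\ref{thm:forcing}), so condition~(Q) cannot simply be
deleted. We do not know whether ZFC alone yields an infinite group without
involutions that is not a Singer group.

As in~\cite{Hall,Hughes,Thas}, a difference set is built by adding two
elements $x$ and $gx$ at a time. The element $x$ has to avoid the solutions
of certain quadratic equations and conjugacy equations.
For the former we use the idea by which Kabenyuk~\cite{Kabenyuk}
constructed exact factorizations: a group covered by the solution sets of
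finitely many quadratic equations is amenable, and an invariant measure
then rules out the covering. Coverings by sets of square roots were
considered earlier by Cameron and Johnson~\cite{CJ}.
For countable groups, our Proposition~\ref{prop:finite} can also be deduced
from the theorem of Jaligot and Khelif~\cite{JK} that a countably infinite
group without involutions acts regularly on the random tournament.
The conjugacy equations are handled by keeping left and right differences
in balance within each conjugacy class. In a countable group this is a
counting argument. In an uncountable group it is the main part of the proof.

\section{Main results and notation}

Throughout, $G$ is an infinite group, $\kappa=|G|$, and $1$ is the identity
element. We write $x^g=g^{-1}xg$, and $x^G$ is the conjugacy class of $x$.
For $D\subseteq G$, the sets of right and left differences are
\[
 R(D)=\{de^{-1}:d,e\in D,\ d\ne e\},\qquad
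 L(D)=\{e^{-1}d:d,e\in D,\ d\ne e\}.
\]
Both are closed under inversion. We call $D$ a \emph{partial difference set}
if each element of $R(D)$ has only one representation $de^{-1}$ with
$d,e\in D$. It is a \emph{planar difference set} if, moreover,
$R(D)=L(D)=G\setminus\{1\}$.

\begin{theorem}\label{thm:countable}
For a countably infinite group $G$, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $G$ contains no involution;
\item[\textup{(b)}] $G$ has a planar difference set;
\item[\textup{(c)}] $G$ is a Singer group.
\end{itemize}
In such a group, every finite partial difference set is contained in a
planar difference set.
\end{theorem}

For $h,a,b\in G$, put $\sqrt h=\{x\in G:x^2=h\}$ and
\[
 Q(a,b)=\{x\in G:xax=b\}=a^{-1}\sqrt{ab}.
\]
We call $Q(a,b)$ a \emph{quadratic set}. Since
$gQ(a,b)h=Q(h^{-1}ag^{-1},gbh)$, the quadratic sets are exactly the
translates of the sets $\sqrt h$, and it does not matter on which side we
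translate.

\begin{definition}
The group $G$ satisfies condition \textup{(Q)} if it is not the union of
fewer than $\kappa$ quadratic sets.
\end{definition}

\begin{theorem}\label{thm:general}
Every infinite group without involutions that satisfies \textup{(Q)} has a
planar difference set, and hence is a Singer group.
\end{theorem}

\begin{theorem}\label{thm:forcing}
There is a ccc forcing extension containing a torsion-free locally soluble
group of cardinality $\aleph_1$ that is not a Singer group.
\end{theorem}

Two examples show how (Q) is related to the hypotheses of Hughes.

\begin{example}[The Klein bottle group]
The group $\langle a,t\mid a^t=a^{-1}\rangle$ is torsion-free.
The noncentral element $a$ has just two conjugates, and $(a^kt)^2=t^2$ for
all $k\in\Z$. Thus (H1) and (H2) both fail.
Nevertheless, (Q) holds by Proposition~\ref{prop:finite} below.
\end{example}

\begin{example}[Failure of (Q)]
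Let $A$ be an uncountable torsion-free abelian group, and let
$G=A\rtimes\langle t\rangle$, where $t$ has infinite order and inverts $A$.
Then $G$ is torsion-free and is covered by countably many translates of
$At=\sqrt{t^2}$. So in uncountable groups (Q) does not follow from the
absence of involutions.
\end{example}

We collect the standard facts about difference sets that will be needed.

\begin{lemma}\label{lem:basic}
Let $D\subseteq G$ be a partial difference set.
\begin{itemize}
\item[\textup{(i)}] Each element of $L(D)$ has only one representation
$e^{-1}d$ with $d,e\in D$. The sets $D^{-1}$ and $gDh$, for $g,h\in G$,
are partial difference sets, and $R(D^{-1})=L(D)$.
\item[\textup{(ii)}] $|C\cap R(D)|=|C\cap L(D)|$ for every conjugacy class $C$.
\item[\textup{(iii)}] If $D$ is planar, then $G$ is a Singer group.
\end{itemize}
Moreover, a Singer group contains no involution.
\end{lemma}

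\begin{proof}
(i) Let $e^{-1}d=e_1^{-1}d_1\ne1$ with $d,e,d_1,e_1\in D$.
Then $e_1e^{-1}=d_1d^{-1}$. If this element were not $1$, uniqueness of
right differences would give $e=d$. Hence $e_1=e$ and $d_1=d$.
The remaining assertions are now immediate.

(ii) By (i), the map $de^{-1}\mapsto e^{-1}d$ is a bijection from $R(D)$ to
$L(D)$. It sends each element to a conjugate.

(iii) Take the elements of $G$ as points and the sets $Dg$ as lines.
Distinct points $p,q$ lie on $Dg$ exactly when $p=dg$ and $q=eg$ with
$d,e\in D$. The equation $pq^{-1}=de^{-1}$ determines $d,e$, and hence $g$.
For $g\ne h$, the equation $dg=eh$ means that $e^{-1}d=hg^{-1}$, so $Dg$ and
$Dh$ have exactly one common point. The lines are infinite, so we obtain a
projective plane. Right multiplication by $G$ is regular on its points.

Finally, suppose that an involutory collineation moves every point.
Then each point lies on a fixed line, namely the line joining it to its
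image. So there are two distinct fixed lines, and their common point is
fixed, a contradiction.
\end{proof}

\section{Coverings by quadratic sets}

\subsection{Finite coverings}

We use the theorem of B.~H.~Neumann~\cite[Lemma~4.1]{Neumann} that, in any
covering of a group by finitely many cosets, some subgroup involved has
finite index. A group is \emph{amenable} if it has a left invariant finitely
additive probability measure defined on all its subsets. Abelian groups are
amenable, and amenability passes to directed unions and to overgroups of
finite index; see~\cite{Juschenko}.

The next lemma and its proof are due to
Kabenyuk~\cite[Lemmas~4.1 and~4.2]{Kabenyuk}. We include the short argument
for completeness.

\begin{lemma}\label{lem:amenable}
A group covered by finitely many quadratic sets is amenable.
\end{lemma}

\begin{proof}
Let $G=\bigcup_{i=1}^rQ(a_i,b_i)$, and let $\Delta$ be the normal subgroup
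of elements with finitely many conjugates. Take $g\in G$. Each $x\in G$
satisfies $xa_ix=b_i$ and $gxa_jgx=b_j$ for some $i,j$, and therefore
\[
 x(a_jga_i^{-1})x^{-1}=(xa_jgx)(xa_ix)^{-1}=g^{-1}b_jb_i^{-1}.
\]
For given $i,j$, the solutions $x$ of this equation, if there are any, form
a coset of $C_G(a_jga_i^{-1})$. By Neumann's theorem, one of these
centralizers has finite index, that is, $g\in a_j^{-1}\Delta a_i$ for some
$i,j$. It follows that $\Delta$ has finite index in $G$.
In a finitely generated subgroup of $\Delta$, the center is the intersection
of the centralizers of the generators and so has finite index.
Hence $\Delta$ is a directed union of amenable groups, and $G$ is amenable.
\end{proof}

\begin{proposition}\label{prop:finite}
An infinite group without involutions is not covered by finitely many
quadratic sets. In particular, if it is countable, it satisfies \textup{(Q)}.
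\end{proposition}

\begin{proof}
Suppose that there is such a covering. By Lemma~\ref{lem:amenable}, the group
has a left invariant finitely additive probability measure $m$.
Quadratic sets are left translates of the sets $\sqrt h$, so we obtain a
contradiction by showing that $m(\sqrt h)=0$ for all $h$.

If $h$ has finite order, then every $x\in\sqrt h$ has finite, hence odd,
order, and so is a power of $x^2=h$. Thus $\sqrt h$ is finite and has
measure zero. Let $h$ have infinite order. Every element of $\sqrt h$
commutes with $h$, whence
\[
 h^k\sqrt h\subseteq\sqrt{h^{2k+1}}\qquad(k\in\Z).
\]
These infinitely many translates are pairwise disjoint, so again
$m(\sqrt h)=0$.
\end{proof}

\subsection{Adding cosets}

Call a subset of $G$ \emph{negligible} if it is contained in a set
\begin{equation}\label{eq:negligible}
 U\cup H_1T_1\cup\dots\cup H_nT_n,
\end{equation}
where $U$ is a union of fewer than $\kappa$ quadratic sets, $n$ is finite,
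each $H_i$ is a subgroup of index $\kappa$, and $|T_i|<\kappa$.
Finite unions of negligible sets are negligible, and so are all sets of
cardinality less than $\kappa$. The proof of the following lemma is
Neumann's inductive argument.

\begin{lemma}\label{lem:negligible}
If $G$ satisfies \textup{(Q)}, then no right coset of a subgroup of index
less than $\kappa$ is negligible.
\end{lemma}

\begin{proof}
If $X$ has the form~\eqref{eq:negligible} and $|T|<\kappa$, then $XT$ has the
same form, with the same subgroups $H_i$. It therefore suffices to show that
$G$ itself is not negligible. Suppose that $G$ has the
form~\eqref{eq:negligible}, with $n$ as small as possible. By (Q), $n\geq1$.
Write $G=X\cup H_nT_n$, where $X$ is the union of the other terms.
Since $|T_n|<|G:H_n|$, some coset $H_ny$ is disjoint from $H_nT_n$ and so
lies in $X$. Then $G=X\cup Xy^{-1}T_n$, which involves only
$H_1,\dots,H_{n-1}$. This contradicts the choice of $n$.
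\end{proof}

\section{Construction of the difference set}

\subsection{Extending a partial difference set}

For $D,F\subseteq G$, let
\[
 M(D,F)=FD^{-1}\cup DF^{-1}\cup D^{-1}F\cup F^{-1}D
\]
be the set of \emph{mixed differences}. If $F=\{x,gx\}$, then
\begin{equation}\label{eq:new}
\begin{aligned}
 R(D\cup F)&\subseteq R(D)\cup\{g^{\pm1}\}\cup M(D,F),\\
 L(D\cup F)&\subseteq L(D)\cup\{(g^x)^{\pm1}\}\cup M(D,F).
\end{aligned}
\end{equation}
If $g\ne1$, then $g\in R(F)$ and $g^x\in L(F)$.
The sets $P$ and $K$ in the next lemma are needed only for uncountable groups.

\begin{lemma}\label{lem:extension}
Let $G$ have no involutions and satisfy \textup{(Q)}.
Let $D$ be a partial difference set, let $P\subseteq G$, and assume that
$|D|,|P|<\kappa$. Let $K$ be a normal subgroup of index $\kappa$, and let
$g\notin R(D)\cup\{1\}$. Suppose that either
\begin{itemize}
\item[\textup{(i)}] $|g^G|=\kappa$, or
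\item[\textup{(ii)}] $|g^G|<\kappa$ and an element $h\in g^G\setminus L(D)$
is given.
\end{itemize}
Then there is $x\in G$ such that, for $F=\{x,gx\}$, the set $D\cup F$ is a
partial difference set and $M(D,F)\cap(P\cup K)=\varnothing$.
In case \textup{(ii)}, we can also have $g^x=h$.
\end{lemma}

\begin{proof}
Enlarging $P$, we may assume that $P=P^{-1}\supseteq R(D)\cup\{1,g\}$.
Put $Y_0=PD\cup DP\cup KD$ and
\[
 Y=Y_0\cup g^{-1}Y_0\cup
 \bigcup_{d,e\in D}\ \bigcup_{i,j\in\{0,1\}}Q(d^{-1}g^j,\,g^{-i}e).
\]
As $g^{-1}KD=Kg^{-1}D$, the set $Y$ is negligible.

In case (i), the set $\{x:g^x\in L(D)\}$ is a union of fewer than $\kappa$
right cosets of $C_G(g)$, which has index $\kappa$. So this set is
negligible too, and by Lemma~\ref{lem:negligible} we can choose $x$ outside
it and outside $Y$. In case (ii), the solutions of $g^x=h$ form a right coset
of $C_G(g)$, which has index less than $\kappa$. By the same lemma, some
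solution lies outside $Y$. In both cases
\[
 x\notin Y,\qquad g^x\notin L(D).
\]

Since $F\cap Y_0=\varnothing$, the set $M(D,F)$ is disjoint from $P\cup K$.
In particular, $F\cap D=\varnothing$. The right differences of $D\cup F$ are
those of $D$, the elements $g$ and $g^{-1}$, and the elements $fd^{-1}$ and
$df^{-1}$ with $f\in F$, $d\in D$. The elements $g$ and $g^{-1}$ are distinct
because there are no involutions, and they lie outside $R(D)$.
The mixed differences lie outside $P\supseteq R(D)\cup\{g^{\pm1}\}$.
It remains to compare the mixed differences with one another.

Suppose that $fd^{-1}=f_1e^{-1}$, where $f,f_1\in F$, $d,e\in D$ and
$(f,d)\ne(f_1,e)$. Then $f\ne f_1$, $d\ne e$ and $f_1^{-1}f=e^{-1}d$.
The left side is $(g^x)^{\pm1}$, so $g^x\in L(D)$, a contradiction.
Taking inverses deals with $df^{-1}=ef_1^{-1}$.
Finally, suppose that $fd^{-1}=ef_1^{-1}$, with $f=g^ix$ and $f_1=g^jx$.
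Then $xd^{-1}g^jx=g^{-i}e$, contrary to $x\notin Y$.
\end{proof}

We have $R(D^{-1})=L(D)$ and $M(D^{-1},F^{-1})=M(D,F)$.
Applying the lemma to $D^{-1}$ and inverting the result therefore gives its
\emph{mirror form}, in which $R$ and $L$ are interchanged and $g$ becomes a
left difference.

\subsection{Proof of Theorem~\ref{thm:countable}}

\begin{proof}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) are contained in
Lemma~\ref{lem:basic}. Assume (a). By Proposition~\ref{prop:finite},
$G$ satisfies (Q).

Let $D$ be a finite partial difference set, and let $g\notin R(D)\cup\{1\}$.
If $g^G$ is infinite, case (i) of Lemma~\ref{lem:extension} applies.
If $g^G$ is finite, then Lemma~\ref{lem:basic}(ii) gives
\[
 |g^G\cap L(D)|=|g^G\cap R(D)|<|g^G|,
\]
so there is $h\in g^G\setminus L(D)$ and case (ii) applies.
Taking $P=\varnothing$ and $K=\{1\}$, we extend $D$ to a finite partial
difference set having $g$ as a right difference. By the mirror form, any
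$g\ne1$ can likewise be made a left difference.

Start from any finite partial difference set, list the elements of
$G\setminus\{1\}$, and make each in turn a right and a left difference.
The union of the resulting chain is a partial difference set, because a
failure of uniqueness involves at most four elements. It is planar by
construction.
\end{proof}

\section{Uncountable groups}

In this section $\kappa>\aleph_0$. A conjugacy class $C$ may now be infinite
and yet have cardinality less than $\kappa$. For such a class,
Lemma~\ref{lem:basic}(ii) no longer prevents $C\subseteq L(D)$ together with
$C\not\subseteq R(D)$, and then the missing right differences could not be
supplied. We first show how to ensure that a single extension step leaves
$|C|$ elements of $C$ unused.

\subsection{Mixed differences in a conjugacy class}

For an infinite cardinal $\mu$ and a normal subgroup $N$ of $G$, put
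\[
 \Delta_\mu=\{y:|y^G|\leq\mu\},\qquad
 W(N)=\{y:y^G\text{ meets only finitely many cosets of }N\}.
\]
Both are normal subgroups, since $(yz)^G\subseteq y^Gz^G$. We distinguish two
cases.
\begin{itemize}
\item[] \emph{Case I.} $|G:W(N)|=\kappa$ for every normal subgroup $N$ with
$|N|<\kappa$.
\item[] \emph{Case II.} $|G:W(N)|<\kappa$ for some normal subgroup $N$ with
$|N|<\kappa$.
\end{itemize}
When $|F|=2$, the set $M(D,F)$ is the union of eight \emph{pieces}
$fD^{-1}$, $Df^{-1}$, $D^{-1}f$, $f^{-1}D$, where $f\in F$.

\begin{lemma}\label{lem:caseI}
In Case~I, let $\aleph_0\leq\mu<\kappa$ and let $D\subseteq G$ have
cardinality at most $\mu$. There is a normal subgroup $K$ of index $\kappa$
with the following property. If $|F|=2$ and $M(D,F)\cap K=\varnothing$, then
$|C\setminus M(D,F)|=|C|$ for every infinite conjugacy class $C$ with
$|C|\leq\mu$.
\end{lemma}

\begin{proof}
Let $H=\langle D\rangle$, and let $N$ be the normal closure of
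$H\cap\Delta_\mu$. It is generated by at most $\mu$ classes of cardinality at
most $\mu$, so $|N|\leq\mu$. Hence $K=W(N)$ has index $\kappa$.

If $C\subseteq K$, then $C$ is disjoint from $M(D,F)$. Otherwise $C$ meets
infinitely many cosets of $N$. The nonempty intersections of $C$ with these
cosets are conjugate, and so have equal cardinality.
Each piece of $M(D,F)$ lies in a left or a right coset of $H$.
If $c,c_1\in C$ belong to the same piece, then $c^{-1}c_1$ or $c_1c^{-1}$
lies in $H\cap\Delta_\mu\subseteq N$. Thus $C\cap M(D,F)$ is contained in at
most eight cosets of $N$, and the rest of $C$ has cardinality $|C|$.
\end{proof}

\begin{lemma}\label{lem:caseII}
In Case~II, there are an infinite cardinal $\theta<\kappa$ and a normal
subgroup $K$ with $|K|\leq\theta$ that have the following property.
If a partial difference set $D$ meets each coset of $K$ in at most two
elements and $|F|=2$, then $|C\setminus M(D,F)|=|C|$ for every infinite
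conjugacy class $C$.
\end{lemma}

\begin{proof}
Take $N$ as in Case~II and an infinite $\theta<\kappa$ with
$|N|\leq\theta$ and $|G:W(N)|\leq\theta$.
Then $W(N)\leq\Delta_\theta$, so $|G:\Delta_\theta|\leq\theta$.
Let $K$ be the normal closure of the union of $N$ and a transversal of $W(N)$
in $\Delta_\theta$. Then $|K|\leq\theta$ and
$\Delta_\theta\leq KW(N)\leq W(K)$.

Suppose that $|C|\leq\theta$. Then $C$ lies in finitely many cosets of $K$.
Each piece of $M(D,F)$ meets each of these cosets in at most two elements,
so $C\cap M(D,F)$ is finite.

Suppose that $|C|>\theta$. Some coset of $\Delta_\theta$ contains infinitely
many elements of $C$. Hence there are $y\in C$ and distinct
$u_1,\dots,u_9\in\Delta_\theta$ with $yu_i\in C$ for all $i$.
The subgroup $B=\bigcap_iC_G(u_i)$ has index at most $\theta$.
So $C$ is the union of at most $\theta$ conjugates of
$Z=\{y^b:b\in B\}$, and $|Z|=|C|$. For $z=y^b\in Z$ we have
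\[
 zu_i=(yu_i)^b\in C\qquad(1\leq i\leq9).
\]
If all nine of these elements lie in $M(D,F)$, then two of them, say $zu_i$
and $zu_j$, lie in the same piece. That piece is a partial difference set,
and $(zu_i)^{-1}(zu_j)=u_i^{-1}u_j\ne1$. By Lemma~\ref{lem:basic}(i), the
piece and the indices $i,j$ determine $z$. So this happens for only finitely
many $z\in Z$. Every other $z$ gives an element $zu_i$ of
$C\setminus M(D,F)$, and each element arises from at most nine values of $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
By Theorem~\ref{thm:countable}, we may assume that $\kappa>\aleph_0$.
Let $\theta=\aleph_0$ in Case~I, and take $\theta$ from
Lemma~\ref{lem:caseII} in Case~II. For $\alpha<\kappa$, put
$\mu_\alpha=\max(\theta,|\alpha|)<\kappa$.
Call a conjugacy class other than $\{1\}$ \emph{large} if it has cardinality
$\kappa$, and \emph{small} otherwise.
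Let $(g_\alpha,\varepsilon_\alpha)_{\alpha<\kappa}$ list
$(G\setminus\{1\})\times\{\text{right},\text{left}\}$ so that every pair
occurs $\kappa$ times.

We construct an increasing chain of partial difference sets $D_\alpha$ with
$|D_\alpha|\leq\mu_\alpha$. We start with $D_0=\varnothing$ and take unions at
limit ordinals. Along the way some elements will be \emph{reserved}, so that
they never occur as mixed differences later, and some small classes will be
\emph{sealed}. Stage $\alpha$ has two parts.

\smallskip
\emph{First part.} Let $\mathcal C_\alpha$ be the set of small classes that
meet $R(D_\alpha)\cup\{g_\beta^{\pm1}:\beta\leq\alpha\}$.
This set increases with $\alpha$, is closed under inversion, and has
cardinality at most $\mu_\alpha$.
Consider each $C\in\mathcal C_\alpha$ that has not yet been sealed.
\begin{itemize}
\item If $|C|>\mu_\alpha$, reserve one element of $C$ that was not reserved
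before and lies outside $R(D_\alpha)\cup L(D_\alpha)$.
\item If $|C|\leq\mu_\alpha$, seal $C$. This means that we reserve all its
elements and fix a bijection
$\sigma\colon C\setminus R(D_\alpha)\to C\setminus L(D_\alpha)$.
The classes $C$ and $C^{-1}$ are sealed at the same stage, and we require
that $\sigma(c^{-1})=\sigma(c)^{-1}$.
\end{itemize}
Let $P_\alpha$ be the set of all elements reserved so far.
By induction, $|P_\alpha|\leq\mu_\alpha$, so the choice in the first item is
possible. The second item is possible provided that
\begin{equation}\label{eq:balance}
 |C\setminus R(D_\alpha)|=|C\setminus L(D_\alpha)|.
\end{equation}
Indeed, if $C\ne C^{-1}$, we define $\sigma$ on one of the two classes and
extend it by inversion. If $C=C^{-1}$, both sets in~\eqref{eq:balance} split
into two-element sets $\{c,c^{-1}\}$, and we match these.
We prove~\eqref{eq:balance} below.

\smallskip
\emph{Second part.} In Case~I, let $K$ be given by Lemma~\ref{lem:caseI} for
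$D_\alpha$ and $\mu_\alpha$. In Case~II, let $K$ be the fixed subgroup of
Lemma~\ref{lem:caseII}. In either case $K$ has index $\kappa$.
Write $g=g_\alpha$. We obtain $D_{\alpha+1}=D_\alpha\cup F$ from
Lemma~\ref{lem:extension}, with this $K$ and with $P=P_\alpha$, in the
following situations.
\begin{itemize}
\item[(1)] If $g^G$ is large, $\varepsilon_\alpha=\text{right}$ and
$g\notin R(D_\alpha)$, use case (i).
\item[(2)] If $g^G$ is large, $\varepsilon_\alpha=\text{left}$ and
$g\notin L(D_\alpha)$, use the mirror form of case (i).
\item[(3)] If $g^G$ is sealed and $g\notin R(D_\alpha)$, use case (ii) with
$h=\sigma(g)$.
\end{itemize}
Otherwise put $D_{\alpha+1}=D_\alpha$.
In Case~II, each new pair $F$ is disjoint from $KD_\alpha$, so every
$D_\alpha$ meets each coset of $K$ in at most two elements.

Once a class is sealed, it receives no further mixed differences.
By~\eqref{eq:new}, it receives new differences only through (3), which adds
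$g^{\pm1}$ on the right and $\sigma(g)^{\pm1}$ on the left.
Hence, at every later stage $\beta$ and for every $c$ in the domain of $\sigma$,
\begin{equation}\label{eq:match}
 c\in R(D_\beta)\quad\Longleftrightarrow\quad\sigma(c)\in L(D_\beta).
\end{equation}
In particular, the element $h$ in (3) lies outside $L(D_\alpha)$, as
Lemma~\ref{lem:extension} requires.

\smallskip
\emph{Proof of~\eqref{eq:balance}.} For finite $C$, this follows from
Lemma~\ref{lem:basic}(ii). Let $C$ have infinite cardinality $\lambda$, and
suppose that it is to be sealed at stage $\alpha$.
Let $\beta\leq\alpha$ be least with $C\in\mathcal C_\beta$.
We show that $\lambda$ elements of $C$ lie outside
$R(D_\alpha)\cup L(D_\alpha)$.

Suppose that $\beta<\alpha$. Then $\lambda>\mu_\beta$, and $\alpha$ is the
first stage with $\mu_\alpha\geq\lambda$, so $\alpha=\lambda$.
At each of the $\lambda$ stages in $[\beta,\lambda)$ we reserved a new element
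of $C$ that was neither a right nor a left difference.
None of these has become a mixed difference since. The other new differences
in~\eqref{eq:new} belong to classes that are large or already sealed.
So these $\lambda$ elements have the required property.

Suppose that $\beta=\alpha$. For $\gamma<\alpha$, the class $C$ is disjoint
from $R(D_\gamma)$, and hence from $L(D_\gamma)$.
The claim follows unless $\alpha=\gamma+1$ and a pair $F$ was added at stage
$\gamma$. In that case $g_\gamma^{\pm1}\notin C$, since
$C\notin\mathcal C_\gamma$. By~\eqref{eq:new} or its mirror form,
\[
 C\cap\bigl(R(D_\alpha)\cup L(D_\alpha)\bigr)\subseteq M(D_\gamma,F).
\]
As $\lambda\leq\mu_\alpha=\mu_\gamma$, the claim follows from
Lemma~\ref{lem:caseI} or Lemma~\ref{lem:caseII}.
This proves~\eqref{eq:balance}, and the construction can be carried out.

\smallskip
The set $D=\bigcup_{\alpha<\kappa}D_\alpha$ is a partial difference set.
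By (1) and (2), every large class lies in $R(D)\cap L(D)$.
Every small class is sealed at some stage, and each of its elements occurs as
$g_\alpha$ afterwards. By (3) the class lies in $R(D)$, and
by~\eqref{eq:match} it lies in $L(D)$. Thus $D$ is planar.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:classes}
An infinite group $G$ without involutions is a Singer group in each of the
following cases:
\begin{itemize}
\item[\textup{(a)}] $|G|$ is regular and every element has fewer than $|G|$
square roots;
\item[\textup{(b)}] no element other than $1$ is conjugate to its inverse;
\item[\textup{(c)}] $G$ is periodic or locally nilpotent.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:general}, it suffices to verify (Q). In case (a) it holds
by regularity. If $x^2=y^2$, then $u=x^{-1}y$ satisfies $u^x=u^{-1}$.
So in case (b) every quadratic set has at most one element, and (Q) holds.

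We reduce (c) to (b). Let $u^x=u^{-1}$. If $G$ is periodic, then $x$ has odd
order and is a power of $x^2$, which commutes with $u$. Hence $u=u^{-1}$.
If $G$ is locally nilpotent, then the $n$-fold commutator
$[u,x,\dots,x]=u^{(-2)^n}$ is trivial for some $n$.
In both cases $u=1$, as there are no involutions.
\end{proof}

Thus an infinite periodic or locally nilpotent group, of any cardinality, is
a Singer group if and only if it has no involution.
Part (b) also applies to every nontrivial group with a two-sided invariant
linear order.

\section{A torsion-free group that is not a Singer group}

We now prove Theorem~\ref{thm:forcing}. The aim is a group in which every
uncountable subset contains a progression $d,du,du^2$ with $u\ne1$.
The set-theoretic method, forcing with finite conditions and the
$\Delta$-system lemma, is standard; see~\cite{Kunen}.

\subsection{An algebraic observation}

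Let $A$ be a subgroup of a group $B$. Let $V=\Z[B/A]$ be the permutation
module on the left cosets of $A$, and let $e\in V$ be the coset $A$.
Write $E(B,A)=V\rtimes B$, with $(v,b)(v_1,b_1)=(v+bv_1,bb_1)$.
If $B$ is finitely generated, torsion-free and soluble, so is $E(B,A)$.
For $t\in\Z$, the map
\[
 \iota_t\colon B\to E(B,A),\qquad \iota_t(b)=(t(e-be),b),
\]
is an embedding. All these embeddings agree on $A$.

\begin{lemma}\label{lem:three}
\begin{itemize}
\item[\textup{(i)}] For $w\in B\setminus A$, there is a nonidentity element
$u$ of the abelian normal subgroup $V$ such that
$\iota_0(w)=\iota_1(w)u$ and $\iota_{-1}(w)=\iota_1(w)u^2$.
\item[\textup{(ii)}] If $A\leq S\leq B$ and $b\in B\setminus S$, then
\[
 \iota_{-1}(b)\notin\langle\iota_1(B),\iota_{-1}(S)\rangle,\qquad
 \iota_0(b)\notin\langle\iota_1(B),\iota_{-1}(B),\iota_0(S)\rangle.
\]
\end{itemize}
\end{lemma}

\begin{proof}
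(i) Take $u=(e-w^{-1}e,1)$. Then $u\ne1$ and
$\iota_t(w)u=\iota_{t-1}(w)$ for all $t$.

(ii) Let $k$ be $\Z$ or $\Z/2\Z$, and let $v\mapsto\bar v$ be the natural map
$V\to k[B/S]$. The group $E(B,A)$ acts on $k[B/S]$ by
$(v,c)\cdot y=\bar v+cy$, and
\[
 \iota_t(c)\cdot\bar e=\bar e+(t-1)(\bar e-c\bar e).
\]
Here $c\bar e=\bar e$ exactly when $c\in S$.
For $k=\Z$, the point $\bar e$ is fixed by $\iota_1(B)$ and $\iota_{-1}(S)$,
but not by $\iota_{-1}(b)$. For $k=\Z/2\Z$, it is fixed by $\iota_1(B)$,
$\iota_{-1}(B)$ and $\iota_0(S)$, but not by $\iota_0(b)$.
\end{proof}

\subsection{The forcing}

Let $\mathcal K$ be the smallest isomorphism-closed class of groups that
contains the trivial group, is closed under taking finitely generated
subgroups, and contains $E(B,A)$ whenever $B\in\mathcal K$ and $A\leq B$ is
finitely generated. Its members are finitely generated, torsion-free and
soluble. A countable group has only countably many finitely generated
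subgroups, so $\mathcal K$ has only countably many isomorphism types.

A \emph{condition} $p$ consists of a finite set $s_p\subseteq\omega_1$ and a
quotient $B_p\in\mathcal K$ of the free group on the symbols $x_\alpha$,
$\alpha\in s_p$, such that in $B_p$
\begin{equation}\label{eq:condition}
 x_\alpha\notin\langle x_\beta:\beta\in s_p,\ \beta<\alpha\rangle
 \qquad(\alpha\in s_p).
\end{equation}
Put $q\leq p$ if $s_p\subseteq s_q$ and $x_\alpha\mapsto x_\alpha$ defines an
embedding $B_p\to B_q$. Let $\PP$ be the resulting partial order.
Two conditions $p,q$ are \emph{similar} if $|s_p|=|s_q|$ and the increasing
bijection $s_p\to s_q$ induces an isomorphism $B_p\to B_q$.
There are only countably many similarity types.

Call conditions $p_1,p_2,p_3$ \emph{aligned} if they are similar and
$s_{p_i}=s\cup t_i$, where $s<t_1<t_2<t_3$. Here $s<t$ means that every
element of $s$ is less than every element of $t$, for any two of the four
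sets in the order shown; empty sets are allowed.
By the $\Delta$-system lemma, every uncountable family of conditions has
three aligned members.

Given aligned conditions, identify the three groups $B_{p_i}$ with one group
$B$ by similarity, and put $A=\langle x_\alpha:\alpha\in s\rangle$.
Send the generators of $p_1,p_2,p_3$ into $E(B,A)$ by
$\iota_1,\iota_{-1},\iota_0$, respectively. These maps agree on the common
generators. The images generate a member of $\mathcal K$.
Property~\eqref{eq:condition} holds for $\alpha\in s\cup t_1$ because
$\iota_1$ is injective, and for $\alpha\in t_2\cup t_3$ by
Lemma~\ref{lem:three}(ii). We thus obtain a condition below $p_1,p_2,p_3$,
which we call their \emph{amalgam}. In particular, $\PP$ is ccc.

\begin{proposition}\label{prop:generic}
In a generic extension by $\PP$, there is a torsion-free locally soluble
group $G$ of cardinality $\aleph_1$ with the following property.
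For every uncountable $X\subseteq G$ and every $g\in G$, there are $d\in X$
and $u\in G\setminus\{1\}$ such that
\[
 du,\ du^2\in X,\qquad uu^g=u^gu.
\]
\end{proposition}

\begin{proof}
Let $G$ be the direct limit of the groups $B_p$, with $p$ in the generic
filter. It is torsion-free and locally soluble.
If $\alpha\notin s_p$, we can extend $p$ by passing to
$B_p\times\Z\cong E(B_p,B_p)$, with $x_\alpha$ generating the second factor.
So $G$ is generated by elements $x_\alpha$, $\alpha<\omega_1$, which are
distinct by~\eqref{eq:condition}. Since $\PP$ is ccc, $|G|=\aleph_1$.

Suppose that $p$ forces $(\dot y_\xi)_{\xi<\omega_1}$ to be a sequence of
distinct elements of $\dot X$, and $\dot g$ to be an element of $G$.
Extending $p$, we may assume that it forces $\dot g=g$ for some $g\in B_p$.
For each $\xi$, choose $p_\xi\leq p$ and $w_\xi\in B_{p_\xi}$ such that
$p_\xi$ forces $\dot y_\xi=w_\xi$.
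There are only countably many similarity types of conditions with a
distinguished element. Hence there are distinct $\xi,\eta,\zeta$ such that
$p_\xi,p_\eta,p_\zeta$ are aligned and $w_\xi,w_\eta,w_\zeta$ correspond to
the same $w\in B$. Their amalgam $q\leq p$ forces
\[
 \dot y_\xi=\iota_1(w),\qquad \dot y_\eta=\iota_{-1}(w),\qquad
 \dot y_\zeta=\iota_0(w).
\]
These elements are distinct, so $w\notin A$.
Take $d=\iota_1(w)$ and $u=\iota_1(w)^{-1}\iota_0(w)\in B_q$.
By Lemma~\ref{lem:three}(i), the condition $q$ forces
$d,du,du^2\in\dot X$, and $u$ is a nonidentity element of $V$.
As $V$ is abelian and normal, $u$ commutes with $u^g$.
Conditions forcing the conclusion are therefore dense, and the proposition
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forcing}}

\begin{proof}
Let $G$ be as in Proposition~\ref{prop:generic}, and suppose that it acts
regularly on the points of a projective plane. Identify the points with the
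elements of $G$, so that the action is right multiplication.
An element other than $1$ fixes no point, and therefore fixes at most one
line.

Let $\ell$ be a line. It is uncountable, since a plane with a countable line
is countable. By transitivity on points, $\ell g\ne\ell$ for some $g\in G$.
Apply Proposition~\ref{prop:generic} to $X=\ell$ and $g$.
The distinct points $du$ and $du^2$ lie on both $\ell$ and $\ell u$, so
$\ell$ is the unique line fixed by $u$. Since $u^g$ commutes with $u$, it
also fixes $\ell$. But $u^g$ fixes $\ell g$ as well, so it fixes two distinct
lines. This contradicts $u^g\ne1$.
\end{proof}

\vspace{6mm}
\noindent\textbf{Use of AI.}
The proofs and the text of this paper were produced by an AI system.

\end{document}
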